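# When Rectilinear Embeddings Patch Together

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric space embeds isometrically into the rectilinear plane as soon as all its subspaces with at most six points do. It is a question from the 1990s whether $\ell_1^m$ admits such a criterion for $m\ge 3$. We show that it admits none, for every $m\geq 3$, and that this remains so for subsets of $\ell_1^{m+1}$. We also prove that embeddability into $\ell_1^m$ is strongly NP-complete for every fixed $m\ge 4$. Our approach uses the root subspaces and alternating cycles with which Early, Kühne and Monin studied Minkowski sums of alcoved polytopes. Along the way we describe all linear relations among the distances of a generic configuration in $\ell_1^3$.

## 1. Introduction

The *rectilinear space* $\ell_1^m$ is $\mathbb R^m$ with the norm $\|x\|=|x_1|+\dots+|x_m|$. All embeddings in this article are isometric. The *order of congruence* of a metric space $M$ is the least number $f$ such that a finite metric space embeds into $M$ whenever all its subspaces with at most $f$ points do. It is infinite if no such number exists.

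Menger [Men28] proved that Euclidean $m$-space has order of congruence $m+3$. Malitz and Malitz [MM92] showed that the order of $\ell_1^2$ is finite, and Bandelt and Chepoi [BC96] determined it to be six. For $m\ge3$, Bandelt, Chepoi and Laurent [BCL98] obtained the lower bound $m^2-1$. This left the following problem; see also [DL97, Chapter 11].

**Problem 1.1.** Is the order of congruence of $\ell_1^m$ finite for $m\geq 3$?

A positive answer would give a polynomial-time test for embeddability. Such tests exist in the plane [Edm08, CCV11, Epp11], while the problem is NP-complete if the dimension is unrestricted [AD91].

**Problem 1.2.** What is the complexity of embeddability into $\ell_1^m$ for fixed $m\ge 3$?

The closest earlier work is by Edmonds [Edm08], who proved that $\ell_\infty^3$ has infinite order of congruence and an NP-complete embedding problem. This does not settle the rectilinear case, as $\ell_\infty^3$ embeds into no $\ell_1^m$. To our knowledge, both problems have remained open for every $m\ge3$. We solve the first completely and the second for all $m\geq 4$. We do not determine the complexity for $m=3$.

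### 1.1. Motivation from alcoved polytopes

The $1$-Lipschitz functions on a finite metric space, taken up to constants, form an alcoved polytope [GP17]. An embedding into $\ell_1^m$ gives one such function for every sign vector in $\{\pm1\}^m$. The inequalities that are tight for this function span a *root subspace*, that is, a subspace spanned by vectors $e_{ab}=e_a-e_b$.

Early, Kühne and Monin [EKM25] studied intersections of root subspaces, and we use two of their observations.

- The intersection of two root subspaces is generated by cycles in the union of two graphs. A long alternating cycle gives a relation that disappears under every restriction [EKM25, Sections 2 and 5.3].
- If the pairwise intersections of several root subspaces are root subspaces, then so is their common intersection [EKM25, Proposition 2.2].

In $\ell_1^4$ the first phenomenon occurs without restriction, and this leads to NP-hardness. In $\ell_1^3$ the hypothesis of the second statement holds automatically for generic configurations. This tells us what a large obstruction has to look like.

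Two further ideas come from elsewhere. Coloring pairs of points by facets of the unit ball is standard in the rigidity theory of polyhedral norms [Kit15]. Hiding sign choices in a direction that most distances do not see follows Edmonds [Edm08].

### 1.2. Results

Our main result answers Problem 1.1 negatively in two ways.

**Theorem A.** *The order of congruence of $\ell_1^m$ is infinite for every $m\ge 3$. More precisely, for every $n$ the following spaces exist.*

1. *A finite metric space that embeds into no rectilinear space, although all its subspaces with at most $n$ points embed into $\ell_1^3$.*
2. *A finite subset of $\ell_1^{m+1}$ that does not embed into $\ell_1^m$, although all its subspaces with at most $n$ points do.*

The first part is elementary and is proved in Section 2. The second is proved in Section 4 and rests on the next theorem.

Call a configuration $p\colon X\to\mathbb R^3$ *generic* if no two of its points agree in any coordinate. The *color* of a pair $\{a,b\}$ is the sign vector of $p(a)-p(b)$, up to global sign. There are four colors.

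**Theorem B.** *The linear relations among the distances near a generic configuration in $\ell_1^3$ are generated by monochromatic cycles and by pairs of points that are joined by a path in each of the four colors.*

The precise statement is Theorem 3.2. In Section 5 we turn to dimension four.

**Theorem C.** *For every fixed $m\geq4$, it is strongly NP-complete to decide whether a finite metric space with integer distances embeds into $\ell_1^m$.*

Section 6 contains a consequence for other spaces and the question that remains.

## 2. Cuts and an explicit obstruction

In this section we prove the first part of Theorem A. We write $[g]=\{1,\dots,g\}$, with $[0]=\emptyset$.

**Definition 2.1.** Let $X$ be a finite set of integers and let $S\subseteq X$. The *cut* of $S$ is $\delta_S(i,j)=|\mathbf 1_S(i)-\mathbf 1_S(j)|$. An *inversion* of $S$ is a pair $i<j$ with $i\notin S$ and $j\in S$.

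For $i<j$ we have

$$\delta_S(i,j)=\mathbf 1_S(i)-\mathbf 1_S(j)+\begin{cases}2&\text{if $(i,j)$ is an inversion of $S$,}\\0&\text{otherwise.}\end{cases}\tag{1}$$

We use two standard facts [DL97]. First, the metric of a finite subset of a rectilinear space is a nonnegative combination of cuts, as one sees by taking the level sets of the coordinates. Second, if the sets $S$ form a chain and $w_S\geq0$, then the function $\sum w_S\mathbf 1_S$ realizes $\sum w_S\delta_S$ on the real line.

**Definition 2.2.** Let $n\ge 4$. On the set $Y_n=[n+1]$ we call the pairs

- $\{k,k+2\}$ with $1\le k\le n-2$ the *upper edges*, and
- $\{k,k+1\}$ with $2\le k\le n-2$ the *lower edges*.

Put $d(i,j)=|i-j|+1$ if $\{i,j\}$ is an edge, and $d(i,j)=|i-j|$ otherwise.

There are $n-2$ upper edges and $n-3$ lower edges. The point $n+1$ lies on no edge.

**Proposition 2.3.** *The function $d$ is not a nonnegative combination of cuts.*

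*Proof.* Suppose that $d=\sum w_S\delta_S$ with all $w_S>0$. After taking complements, we may assume that no $S$ contains $n+1$. For $i<j\le n$, equation (1) gives

$$d(i,j)+d(j,n+1)-d(i,n+1)=2\sum_{S\text{ with inversion }(i,j)}w_S .\tag{2}$$

The left side is $1$ if $\{i,j\}$ is an edge and $0$ otherwise. Hence every inversion of every $S$ is an edge.

A set $S$ has at most one upper edge among its inversions. Indeed, inversions $(k,k+2)$ and $(k',k'+2)$ with $k<k'$ would make $(k,k'+2)$ an inversion, and this pair is not an edge. Moreover, if $(k,k+2)$ is an inversion of $S$, then so is $(k,k+1)$ or $(k+1,k+2)$, and that pair must be a lower edge.

Thus every $S$ inverts at least as many lower edges as upper edges. Summing (2) over the edges of each kind yields $n-2\le n-3$, a contradiction. ∎

**Proposition 2.4.** *For every $t\in[n]$, the restriction of $d$ to $Y_n\setminus\{t\}$ embeds into $\ell_1^3$.*

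*Proof.* For $1\le k\le n-2$ define

$$S_k=\begin{cases}[k-1]\cup\{k+2\}&\text{if }k<t,\\ [k-1]\cup\{k+1,k+2\}&\text{if }k\ge t.\end{cases}$$

The set $S_k$ has two inversions. One is $(k,k+2)$. The other is $(k+1,k+2)$ if $k<t$, and $(k,k+1)$ if $k\geq t$.

So every upper edge is inverted by exactly one $S_k$. Now consider a pair $(g,g+1)$ that does not contain $t$.

- If $g\le t-2$, the pair is inverted once when $g\ge2$ and never otherwise.
- If $g\ge t+1$, the pair is inverted once when $g\le n-2$ and never otherwise.

Hence, among the pairs that avoid $t$, the edges are inverted exactly once and the other pairs are never inverted.

We have $\mathbf 1_{S_k}=\mathbf 1_{[k-1]}+\mathbf 1_{[k+2]}-\mathbf 1_{[g_k]}$ with $g_k\in\{k,k+1\}$. Each $\mathbf 1_{[g]}$ occurs with a plus sign for at most two values of $k$. Therefore there are weights $w_g\geq0$ with

$$\frac12\sum_{k=1}^{n-2}\mathbf 1_{S_k}+\sum_{g=1}^n w_g\mathbf 1_{[g]}=\sum_{g=1}^n\mathbf 1_{[g]}.$$

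The right side is the function $i\mapsto n+1-i$, and the sets $[g]$ have no inversions. By (1), the combination $\frac12\sum\delta_{S_k}+\sum w_g\delta_{[g]}$ agrees with $d$ on all pairs that avoid $t$.

Finally, $[k-1]\subset S_k\subset[k+2]$. For each residue $c$ modulo $3$, the sets $S_k$ with $k\equiv c$ and the sets $[g]$ with $g\equiv c-1$ therefore form a chain. These three chains give the three coordinates. ∎

*Proof of Theorem A(1).* We may assume $n\ge 3$ and take the space $Y_{n+1}$. A subset with at most $n$ points misses some $t\in[n+1]$, so it embeds into $\ell_1^3$ by Proposition 2.4. In particular, $d$ satisfies the triangle inequality. By Proposition 2.3, the whole space embeds into no rectilinear space. ∎

**Example 2.5.** The space $Y_4$ has the edges $13$, $24$ and $23$. The distances inside $\{1,3,5\}$ and inside $\{2,4\}$ add up to $12$, while those between the two sets add up to $11$. So $Y_4$ violates the classical pentagonal inequality.

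## 3. Distance relations in dimension three

We index the coordinates of $\mathbb R^3$ by $\mathbb Z/3$ and represent the four colors as follows. Let $\sigma_*=(1,1,1)$. For $c\in\mathbb Z/3$, let $\sigma_c$ have the entry $+1$ in position $c$ and $-1$ elsewhere. These four vectors span $\mathbb R^3$, and their only linear relation is that they sum to zero.

**Definition 3.1.** Let $p\colon X\to\mathbb R^3$ be generic and let $i\in\{*,0,1,2\}$. The graph $\Gamma_i$ on $X$ has an edge oriented from $a$ to $b$ if $p(a)-p(b)$ has the sign vector $\sigma_i$. The root subspace $L_i\subset\mathbb R^X$ is spanned by the $e_{ab}$ for the edges of $\Gamma_i$. Two points are *tied* if they lie in a common component of each of the four graphs.

Paths, cycles and components always refer to the underlying undirected graphs. The root $e_{ab}$ lies in $L_i$ exactly when $a$ and $b$ are in the same component of $\Gamma_i$. The orthogonal complement $L_i^\perp$ consists of the functions that are constant on these components.

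Write $d_p$ for the vector of distances of $p$. For small $v\colon X\to\mathbb R^3$ we have $d_{p+v}=d_p+D_pv$, where $D_p$ is the linear map given by

$$(D_pv)(a,b)=\langle\sigma_i,v(a)-v(b)\rangle\quad\text{for each edge }a\to b\text{ of }\Gamma_i .$$

Let $\eta$ be a function on the unordered pairs of $X$. Its *signed sum* along a walk in $\Gamma_i$ counts forward edges positively and backward edges negatively.

**Theorem 3.2.** *Let $p$ be generic. A function $\eta$ lies in the image of $D_p$ if and only if the following conditions hold.*

- **(a)** *The signed sum of $\eta$ along every cycle of every $\Gamma_i$ is zero.*
- **(b)** *If $a$ and $b$ are tied, then the signed sums of $\eta$ along four paths from $a$ to $b$, one in each $\Gamma_i$, add up to zero.*

*Moreover, if $\Gamma_i$ has $\kappa_i$ components and there are $\kappa$ classes of tied points, then*

$$\dim\ker D_p=\kappa_*+\kappa_0+\kappa_1+\kappa_2-\kappa .$$

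The proof combines two propositions. The first is due to Early, Kühne and Monin.

**Proposition 3.3** ([EKM25, Proposition 2.2]). *Let $M_1,\dots,M_k$ be root subspaces such that every $M_s\cap M_t$ is a root subspace. Then $M_1\cap\dots\cap M_k$ is a root subspace.*

The second says that its hypothesis is automatic in dimension three.

**Proposition 3.4.** *For a generic configuration in $\mathbb R^3$, every intersection $L_i\cap L_j$ is a root subspace.*

We first derive the theorem from these two statements.

*Proof of Theorem 3.2.* By the two propositions, $L=\bigcap_iL_i$ is a root subspace. It is therefore spanned by the $e_{ab}$ with $a$ and $b$ tied. Hence $\sum_iL_i^\perp=L^\perp$ is the space of functions that are constant on the classes of tied points. Its dimension is $\kappa$.

Setting $g_i=\langle\sigma_i,v\rangle$ identifies the maps $v\colon X\to\mathbb R^3$ with the quadruples of functions $g_i\in\mathbb R^X$ that sum to zero. The equation $D_pv=\eta$ becomes

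$$g_i(a)-g_i(b)=\eta(a,b)\quad\text{for each edge }a\to b\text{ of }\Gamma_i .$$

If we ignore the requirement on the sum, such functions $g_i$ exist exactly when (a) holds. Each $g_i$ is then unique modulo $L_i^\perp$. They can be adjusted to have sum zero if and only if $\sum_i g_i\in\sum_iL_i^\perp=L^\perp$. This is condition (b).

Finally, $\ker D_p$ is the kernel of the summation map $\bigoplus_iL_i^\perp\to L^\perp$. This map is surjective, which gives the dimension formula. ∎

*Proof of Proposition 3.4.* Let $i\neq j$. Up to global sign, the two sign vectors differ in exactly one position. After permuting and reflecting the axes, we may assume that they are $(+,-,+)$ and $(+,-,-)$. Call the coordinates $x,y,z$, and write $a\prec b$ if $x(a)<x(b)$ and $y(a)<y(b)$. Then $G=\Gamma_i\cup\Gamma_j$ is the graph of incomparable pairs of this partial order.

As in [EKM25, Section 2], write an element of $L_i\cap L_j$ once in terms of the edges of $\Gamma_i$ and once in terms of those of $\Gamma_j$. The difference is a circulation on $G$, and circulations are spanned by chordless cycles. Thus $L_i\cap L_j$ is spanned by the vectors

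$$x_C=\sum e_{ab},$$

where $C$ is a chordless cycle of $G$ with a chosen direction, and the sum runs over the steps $a\to b$ of $C$ that lie in $\Gamma_i$. If these steps are consecutive, then $x_C$ is zero or a root. It remains to exclude two kinds of cycles.

*Chordless cycles $v_1,\dots,v_k$ with $k\ge5$.* The non-neighbors of a vertex on the cycle form a path in $G$. So they all lie above that vertex or all lie below it, and we call the vertex *low* or *high* accordingly. Non-adjacent vertices are of opposite kinds. Say $v_1$ is low, the other case being symmetric. Then $v_3$ and $v_4$ are high, and hence $v_k$ and $v_2$ are low. But $v_2$ and $v_k$ are non-adjacent, a contradiction.

*Chordless four-cycles with alternating colors.* Say that $a$ is *west* of $b$ if $x(a)<x(b)$ and $y(a)>y(b)$. This relation is transitive, so no vertex of a chordless four-cycle is west of one neighbor and east of the other. We can therefore write the cycle as $a,b,a',b'$ with both $a$ and $a'$ west of both $b$ and $b'$. The color of an edge records whether its western end has the smaller $z$-coordinate. Alternating colors would give

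$$z(a)<z(b)<z(a')<z(b')<z(a)$$

or the reverse chain of inequalities. Both are impossible. ∎

## 4. Minimal obstructions of dimension four

Theorem 3.2 suggests looking for two tied points whose connecting paths together pass through every other point. Deleting any point then destroys the relation (b). This gives the following result.

**Theorem 4.1.** *For every $N\geq8$ there is a set of $N$ points in $\ell_1^4$ that does not embed into $\ell_1^3$, although each of its proper subsets does.*

Put $n=N-2$ and $X=\{0,1,\dots,n+1\}$. All congruences in this section are modulo $3$.

**Definition 4.2.** For $c\in\mathbb Z/3$ we define a linear order $<_c$ on $X$ in three steps.

1. Cut the sequence $1,\dots,n$ into the blocks $\{k,k+1,k+2\}\cap[n]$, where $k$ runs over the integers with $k\equiv c$.
2. Reverse each block.
3. Insert $0$ directly after the first entry, and $n+1$ directly before the last entry.

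Let $p\colon X\to\mathbb R^3$ be a generic configuration whose coordinate $c$ induces the order $<_c$.

**Example 4.3.** For $n=6$ the three orders are

$$<_0:\ 2,0,1,5,4,3,7,6,\qquad <_1:\ 3,0,2,1,6,5,7,4,\qquad <_2:\ 1,0,4,3,2,6,7,5 .$$

The points $0$ and $7$ are joined by the path $0,2,3,5,6,7$ in $\Gamma_0$, by $0,3,4,7$ in $\Gamma_1$, and by $0,1,2,4,5,7$ in $\Gamma_2$.

**Lemma 4.4.** *The configuration $p$ has the following properties.*

1. *The graphs $\Gamma_0,\Gamma_1,\Gamma_2$ are forests, and $\{0,n+1\}$ is the only pair of distinct tied points.*
2. *Every point lies on the path from $0$ to $n+1$ in one of these three forests.*
3. *The map $D_p$ has rank $3N-3$.*

*Proof.* A pair has color $*$ if none of the three orders reverses it. It has color $c$ if it is reversed by $<_c$ alone, or by exactly the other two orders. The reversed pairs are as follows.

- A pair $\{k,k+2\}\subset[n]$ is reversed by $<_k$ alone.
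- A pair $\{k,k+1\}\subset[n]$ is reversed by $<_{k-1}$ and $<_k$, so it has color $k+1$.
- The order $<_c$ alone reverses $\{0,j\}$, where $j\in\{1,2,3\}$ and $j\equiv c-1$.
- The order $<_c$ alone reverses $\{j,n+1\}$, where $j\in\{n-2,n-1,n\}$ and $j\equiv c$.

So $\Gamma_c$ contains a path that runs in increasing order through all $k\in[n]$ with $k\not\equiv c+1$. The point $0$ is attached to the first $k\equiv c-1$, and $n+1$ is attached to the last $k\equiv c$. The points $k\in[n]$ with $k\equiv c+1$ are isolated.

In $\Gamma_*$, the point $0$ is adjacent to all $j\ge4$, and $n+1$ is adjacent to all $j\le n-3$. As $n\geq6$, this graph is connected. Thus $0$ and $n+1$ are tied, while every other point is isolated in some color. This proves (1).

A point $k\in[n]$ lies on the path from $0$ to $n+1$ in $\Gamma_{k+1}$ if $k<n$, and on the one in $\Gamma_k$ if $k>1$. This proves (2).

We have $\kappa_*=1$, $\kappa_0+\kappa_1+\kappa_2=n+3$ and $\kappa=n+1$. By Theorem 3.2 the kernel of $D_p$ has dimension $3$, which proves (3). ∎

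**Lemma 4.5.** *For $S=\{0,1,3\}$, the cut $\delta_S$ satisfies condition (a) of Theorem 3.2 but does not lie in the image of $D_p$.*

*Proof.* For $1\le g\le n-1$, the set $P_g=\{0,\dots,g\}$ is an initial segment of $<_{g+1}$. Lowering that coordinate on $P_g$ shows that $\delta_{P_g}$ lies in the image of $D_p$.

We have $\mathbf 1_S=\mathbf 1_{P_1}+\mathbf 1_{P_3}-\mathbf 1_{P_2}$, and the only inversion of $S$ is $(2,3)$. Hence (1) gives

$$\delta_S=\delta_{P_1}+\delta_{P_3}-\delta_{P_2}+2\eta,$$

where $\eta$ is the indicator function of the pair $\{2,3\}$. This pair is an edge of the forest $\Gamma_0$, so $\eta$ satisfies (a). The edge lies on the path from $0$ to $n+1$, so $\eta$ violates (b). ∎

*Proof of Theorem 4.1.* Consider the metrics

$$d=d_p+D_pv+\varepsilon\,\delta_S$$

for small $v$ and small $\varepsilon>0$. Each of them is realized in $\ell_1^4$ by the map $(p+v,\ \varepsilon\mathbf 1_S)$. By Lemmas 4.4 and 4.5, they fill a nonempty open subset of a linear space of dimension $3N-2$.

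On the other hand, fix three linear orders on $X$. For configurations whose coordinates weakly respect these orders, the distances are linear in the coordinates and invariant under translation. So the metrics on $X$ that embed into $\ell_1^3$ lie in finitely many linear spaces of dimension at most $3N-3$. We can therefore choose $v$ and $\varepsilon$ arbitrarily small such that $d$ does not embed into $\ell_1^3$.

Now let $Z\subsetneq X$. The color graphs of $p|_Z$ are induced subgraphs of those of $p$, so the restriction of $d-d_p$ satisfies (a). By Lemma 4.4(1) and (2), no two distinct points of $Z$ are tied for $p|_Z$, so (b) is vacuous. Theorem 3.2 shows that the restriction of $d-d_p$ lies in the image of $D_{p|_Z}$.

If $v$ and $\varepsilon$ are small enough, this restriction has a small preimage, and the corresponding perturbation of $p|_Z$ realizes $d$ on $Z$. There are finitely many sets $Z$, so one choice of $v$ and $\varepsilon$ works for all of them. ∎

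To pass to higher dimensions we use products. We give $Y\times\{0,1\}$ the sum of the two metrics. Recall that $\|a-b\|+\|b-c\|=\|a-c\|$ holds exactly when every coordinate of $b$ lies between the corresponding coordinates of $a$ and $c$.

**Lemma 4.6.** *A finite metric space $Y$ embeds into $\ell_1^m$ if and only if $Y\times\{0,1\}$ embeds into $\ell_1^{m+1}$.*

*Proof.* One direction is clear. For the other, take an embedding of $Y\times\{0,1\}$ and fix $y\in Y$. Choose a coordinate $\varphi$ with $\varphi(y,0)\ne\varphi(y,1)$.

Let $z\in Y$. The points $(y,0)$ and $(z,1)$ lie between $(y,1)$ and $(z,0)$, and the same holds with the two pairs exchanged. Hence

$$\{\varphi(y,0),\varphi(z,1)\}=\{\varphi(y,1),\varphi(z,0)\}.$$

This forces $\varphi(z,0)=\varphi(y,0)$. So $\varphi$ is constant on $Y\times\{0\}$, and the other $m$ coordinates embed $Y$. ∎

*Proof of Theorem A(2).* Take $Y\subset\ell_1^4$ from Theorem 4.1 with more than $n$ points. Then $Y\times\{0,1\}^{m-3}$ lies in $\ell_1^{m+1}$, and by Lemma 4.6 it does not embed into $\ell_1^m$. A subset with at most $n$ points is contained in $Z\times\{0,1\}^{m-3}$ for some $Z\subsetneq Y$. It therefore embeds into $\ell_1^m$. ∎

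## 5. Alternating cycles in dimension four

In dimension four, the cycles of an arbitrary graph can be encoded as alternating cycles between two root subspaces. We use this to reduce from the following problem.

**Theorem 5.1** (Saxe [Sax79]). *It is NP-complete to decide whether a simple graph $H=(V,E)$ with edge weights $w(e)\in\{1,2\}$ admits a map $h\colon V\to\mathbb R$ with $|h(a)-h(b)|=w(e)$ for every edge $e=\{a,b\}$.*

Consider the pairwise orthogonal vectors

$$\rho_1=(1,1,1,1),\quad\rho_2=(1,1,-1,-1),\quad\rho_3=(1,-1,-1,1),\quad u=(1,-1,1,-1).$$

**Definition 5.2.** Let $H$ be a weighted graph as above with at least one edge. Number its vertices $1,\dots,|V|$ and its edges $1,\dots,|E|$. Let $W$ be the total weight, and put $K=2W$ and $R=K(|V|+|E|)+W$. The space $X_H$ consists of

- the six *frame points* $\pm R\rho_1,\pm R\rho_2,\pm R\rho_3$, and
- one point $x(a,e)=K(a,a,e,e)$ for every *flag* $(a,e)$, that is, for every edge $e$ and each of its ends $a$.

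Distances are measured in $\ell_1^4$, with one exception: the distance between the two flags of an edge $e$ is increased by $2w(e)$.

Call a real function $h$ on a set of flags *admissible* if it takes equal values on flags with the same vertex, and values differing by $w(e)$ on the two flags of an edge $e$. An admissible function on all flags is the same as a solution of Saxe's problem, apart from isolated vertices.

Moving a flag in the direction $u$ does not change its distances to the frame, as long as it stays in the cube $[-R,R]^4$. Indeed, a point $y$ of this cube satisfies

$$\|y\mp R\rho_j\|=4R\mp\langle\rho_j,y\rangle .\tag{3}$$

For two moved flags we use the identity $|s+t|+|s-t|=2\max(|s|,|t|)$. With $t=|h-h'|$ it gives

$$\big\|x(a,e)+hu-x(b,f)-h'u\big\|=2\max(K|a-b|,t)+2\max(K|e-f|,t).\tag{4}$$

**Lemma 5.3.** *Let $h$ be an admissible function on a set $Z$ of flags with $|h|\le W$. Fixing the frame and sending each $(a,e)\in Z$ to $x(a,e)+h(a,e)u$ preserves the distances of $X_H$.*

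*Proof.* The images lie in the cube, so (3) handles the distances to the frame. In (4) we have $t\le K$. The right side of (4) therefore equals

- $2K|a-b|+2K|e-f|$ if $a\neq b$ and $e\ne f$;
- $2K|e-f|$ if $a=b$, since then $t=0$;
- $2K|a-b|+2w(e)$ if $e=f$, since then $t=w(e)$.

These are the prescribed distances. ∎

Three flags include both flags of at most one edge $e$. Put $h=w(e)$ on the flags at one end of $e$ and $h=0$ on the others; if there is no such edge, put $h=0$ throughout. This function is admissible, so Lemma 5.3 shows that $X_H$ satisfies the triangle inequality.

**Lemma 5.4.** *If $X_H$ embeds into $\ell_1^4$, then there is an admissible function on all flags.*

*Proof.* We first show that the frame is rigid. Every frame point lies between $R\rho_j$ and $-R\rho_j$ for each $j$. So in each coordinate of the embedding, the three antipodal pairs span the same interval. After a translation and reflections, each coordinate takes values $\pm r$ on the frame for some $r\geq0$, with the value $+r$ at $R\rho_1$.

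Sort the coordinates with $r>0$ into four types, according to their signs at $R\rho_2$ and $R\rho_3$. Let $r_{++},r_{+-},r_{-+},r_{--}$ be the sums of the numbers $r$ over each type. Antipodal frame points have distance $8R$, and all other pairs of frame points have distance $4R$. Hence

$$r_{++}+r_{+-}+r_{-+}+r_{--}=4R,\qquad r_{-+}+r_{--}=r_{+-}+r_{--}=r_{+-}+r_{-+}=2R .$$

All four sums therefore equal $R$. There are only four coordinates, so each type occurs exactly once. After permuting the coordinates, the embedding fixes the frame pointwise.

The image $y$ of a flag $(a,e)$ lies between $R\rho_1$ and $-R\rho_1$, so it lies in the cube. By (3), the vector $y-x(a,e)$ is orthogonal to $\rho_1,\rho_2,\rho_3$. Thus $y=x(a,e)+h(a,e)u$ for some real number $h(a,e)$.

The right side of (4) is strictly increasing in $t$ if $a=b$ or $e=f$. The prescribed distances therefore force $t=0$ in the first case and $t=w(e)$ in the second. So $h$ is admissible. ∎

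*Proof of Theorem C.* The problem is in NP. Given the order of the points in each coordinate, finding an embedding is a linear feasibility problem.

If $H$ has a solution, we translate it on each component so that $|h|\le W$. Lemma 5.3 then embeds $X_H$ into $\ell_1^4$. Conversely, by Lemma 5.4 an embedding yields a solution.

By Lemma 4.6, the space $X_H\times\{0,1\}^{m-4}$ thus embeds into $\ell_1^m$ if and only if $H$ has a solution. For fixed $m$, its size and its distances are polynomially bounded in the size of $H$. The claim follows from Theorem 5.1. ∎

**Remark 5.5.** Let $L_V$ be the root subspace spanned by the pairs of flags with a common vertex, and let $L_E$ be the one spanned by the pairs with a common edge. The alternating cycles that generate $L_V\cap L_E$ correspond to the cycles of $H$. The space $X_H$ embeds into $\ell_1^4$ exactly when the weights can be signed so that they cancel along all these cycles.

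If $H$ is an odd cycle with unit weights, no such signing exists, but $X_H$ embeds once any flag is deleted. In this case $L_V$ and $L_E$ are the two subspaces with which [EKM25, Section 5.3] shows that intersections of root subspaces cannot be tested on restrictions.

## 6. Other spaces and the remaining case

The obstructions of Section 2 can be rescaled, and they embed into no rectilinear space. Since every finite subset of $L_1$ embeds into a rectilinear space [DL97], they apply to many other spaces.

**Corollary 6.1.** *Let $M$ be a metric space that embeds into $L_1$ and contains a solid cube of $\ell_1^3$. Then the order of congruence of $M$ is infinite.*

*Proof.* Rescale $Y_n$ so that the finitely many embeddings from Proposition 2.4 fit into the cube. By Proposition 2.3, the rescaled space does not embed into $M$. ∎

For example, this covers $\ell_1$-products of three or more nontrivial real trees.

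One case of Problem 1.2 is left.

**Question 6.2.** Can embeddability into $\ell_1^3$ be decided in polynomial time?

Theorem A rules out an algorithm that only inspects subspaces of bounded size. Proposition 3.4 shows that the alternating cycles behind Theorem C cannot arise between two colors of a generic configuration in $\ell_1^3$. Neither fact decides the question.
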